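\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\theoremstyle{change}
\allowdisplaybreaks
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Kl}[1]{{\rm Kl}(\p^{#1})}
\newcommand{\val}{{\rm val}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\av}{{\rm av}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
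\newcommand{\cT}{{\mathcal T}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}
\newenvironment{proof}{\vspace{1ex}\noindent\emph{Proof.}\hspace{0.5em}}{\hfill\qed\vspace{2ex}}
\newenvironment{bsmallmatrix}{\left[\begin{smallmatrix}}{\end{smallmatrix}\right]}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{corollary}[lemma]{Corollary.}
\newtheorem{proposition}[lemma]{Proposition.}
\newtheorem{remark}[lemma]{Remark.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large Klingen Vectors for All Irreducible Representations of $\GSp(4)$}

\vspace{3ex}
\begin{minipage}{80ex}
\small\textbf{Abstract.} Let $F$ be a finite extension of $\Q_p$, with $p$ arbitrary. For every irreducible smooth representation of $\GSp(4,F)$ and every $n\geq0$, we express the dimension of the space of Klingen vectors of level $\p^n$ in terms of Artin conductors attached to the $L$-parameter. Nongeneric tempered representations have no Klingen vectors; this proves a conjecture of Cohen.
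\end{minipage}
\vspace{3ex}
\end{center}

\section{Introduction}

To count Siegel cusp forms by way of automorphic representations, as Roy, Schmidt and Yi did for level $4$ in \cite{RSY}, one needs the dimension of the fixed space of the local level group in every irreducible representation of $\GSp(4,F)$. These dimensions are known at all levels for the paramodular groups \cite{RS} and for the stable Klingen groups \cite{JRS}. Less has been available for the Klingen congruence subgroups
$$\Kl{n}=\begin{bmatrix}
\OF&\OF&\OF&\OF\\ \p^n&\OF&\OF&\OF\\ \p^n&\OF&\OF&\OF\\ \p^n&\p^n&\p^n&\OF
\end{bmatrix}\cap\GSp(4,\OF).$$
The cases $n\leq1$ are tabulated in \cite{RS}, and Yi \cite{Yi} treated $n=2$. Cohen \cite{Co} obtained a formula for all $n$ for depth zero supercuspidals, and conjectured that no nongeneric supercuspidal has a Klingen vector.

We solve the problem for all irreducible representations, all $n$ and all $p$. For generic $\pi$ with trivial central character and $L$-parameter $\phi$, the answer has the form
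$$\sum_{n\geq0}\dim\pi^{\Kl n}\,t^n=\frac1{(1-t)^2}\sum_{\nu\in\cT}H_\nu(t)\,t^{e(\nu)+r(\nu)-2m(\nu)}.$$
Here $\cT$ is a tree built from the parameters $\tau$ of ${\rm PGL}(2,F)$, the weights $H_\nu$ are elementary, and $e$, $2r$, $2m$ are truncated conductors of $\tau$, $\phi\otimes\tau$, $\tau\otimes\tau$. The series vanishes for nongeneric tempered $\pi$, and for the remaining $\pi$ it is a signed sum of at most four such expressions. One consequence is that the dimensions grow like $q^{n/4}$ if $\pi$ is generic, and are $O(n^3)$ otherwise. Another is that for generic $\pi$ without Iwahori-fixed vectors the first Klingen vector occurs at level $\lceil2+2\lambda\rceil$, where $\lambda$ is the largest slope of $\phi$.

The proof uses no construction of supercuspidals. It describes fixed vectors by a support condition and a functional equation. This idea goes back to Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}, and was applied to paramodular vectors by Roberts and Schmidt \cite{RS}, Tsai \cite{Ts} and Cheng \cite{Ch2}. For paramodular vectors unramified twists suffice, whereas we need twists by all tempered representations of ${\rm PGL}(2,F)$, and the support condition ties different Bernstein components together. It does so according to the conductor ultrametric studied by Heiermann \cite{He} and by Bushnell and Henniart \cite{BH}. We also rely on the $P_3$-theory of \cite{BZ} and \cite{RS}.

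Section 2 fixes notation and defines $\cT$. Section 3 proves Cohen's conjecture; see Theorem \ref{nongeneric}. Section 4 treats generic tempered representations. The general formula is Theorem \ref{main}. It is followed by explicit evaluations, one of which recovers the formula of \cite{Co}.

\section{Setup}

Let $F$ have ring of integers $\OF$, maximal ideal $\p=\varpi\OF$ and residue field of order $q$. Fix a character $\psi$ of $F$ that is trivial on $\OF$ but not on $\p^{-1}$. Throughout, $X=q^{1/2-s}$. Let $G=\GSp(4,F)$, defined by the antidiagonal form with entries $1,1,-1,-1$. A representation with a Klingen vector has unramified central character, and unramified twists do not affect Klingen vectors. So \emph{all representations of $G$ will have trivial central character}. Their parameters \cite{GT} are then symplectic.

\subsection{Subgroups}

Let $N\subset\GL(2,F)$ be the upper unipotent group, and let $\Gamma_n\subset\GL(2,\OF)$ consist of the matrices with lower left entry in $\p^n$. Put
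$$x_{12}(b)=1+b(E_{12}-E_{34}),\quad x_{13}(b)=1+b(E_{13}+E_{24}),\quad x_{14}(b)=1+bE_{14},\quad x_{23}(b)=1+bE_{23},$$
and let $x_{ji}(b)$ be the transpose of $x_{ij}(b)$. For $g\in\GL(2,F)$ put $\jmath(g)=\diag(\det g,g,1)$. Let $U$ be the unipotent radical of the Klingen parabolic, $Z^J=x_{14}(F)$ its center, and $P=\jmath(\GL(2,F))U$. Then $P/Z^J$ is the mirabolic group $P_3$. Whittaker functionals on $G$ refer to the character $u\mapsto\psi(u_{12}+u_{23})$.

Embed $\SL(2,F)$ in the four corners of $G$, and let
$$C_n=\begin{bmatrix}\OF&\p^{-n}\\ \p^n&\OF\end{bmatrix}\cap\SL(2,F),\qquad I_n=\begin{bmatrix}\OF&\p^{-n}\\ \p^{n+1}&\OF\end{bmatrix}\cap\SL(2,F).$$
Let $K_n$ be the conjugate of $\Kl n$ by the Atkin--Lehner element $E_{13}-E_{24}+\varpi^n(E_{31}-E_{42})$. Conjugating root subgroups shows that $K_n$ is generated by $C_n$, $\jmath(\Gamma_n)$ and the two Heisenberg groups
$$U^+=x_{21}(\p^n)x_{13}(\OF)x_{23}(\p^n),\qquad U^-=x_{31}(\p^n)x_{12}(\OF)x_{32}(\p^n).$$
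Both are normalized by $C_n$, and their centers lie in $\jmath(\Gamma_n)$. Modulo its center, each is isomorphic as a $C_n$-module to the lattice of row vectors $\p^n\times\OF$. The subgroup $0\times\OF$ corresponds to $x_{13}(\OF)$, respectively $x_{12}(\OF)$.

\subsection{Parameters}

A parameter $\sigma$ is a representation of $W_F\times\SL(2,\C)$. We write $a(\sigma)$ for its conductor exponent, and $L(X,\sigma)$, $\gamma(X,\sigma)$ for its local factors as functions of $X$. Let $W^u$, $u\geq0$, be the upper ramification groups, so that $W^0$ is the inertia group. If $\sigma$ has slopes $\lambda_i$, $1\leq i\leq\dim\sigma$, define for $y\geq0$
$$a_y(\sigma)=\sum_i\bigl(1+\max(y,\lambda_i)\bigr).$$
This depends only on the restrictions of $\sigma$ to the $W^u$ with $u>y$, and
\begin{equation}\label{ay}
a_0(\sigma)=a(\sigma)+\deg L(X,\sigma)^{-1},\qquad a_y(\sigma)=a_0(\sigma)+\int_0^y\dim\sigma^{W^u}\,du.
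\end{equation}

Let $\Omega$ be the tempered dual of ${\rm PGL}(2,F)$, identified with the set of bounded two-dimensional parameters of determinant $1$. Put $\Omega_k=\{\tau\in\Omega:a(\tau)\leq k\}$. A \emph{block} is the set of all $\tau\in\Omega$ with a given restriction to $W^0$. A \emph{component} is the set of those with a given restriction to $W^0\times\SL(2,\C)$. Let $\eta_x$ be the unramified character with $\eta_x(\varpi)=x$, and $\eta=\eta_{-1}$. There are four types of blocks:
\begin{itemize}
\item[R:] $\{\tau,\tau\eta\}$, with $\tau$ supercuspidal and $\tau\not\cong\tau\eta$.
\item[U:] $\{\tau\}$, with $\tau$ supercuspidal and $\tau\cong\tau\eta$.
\item[P:] the $\tau_x=\chi\eta_x\oplus(\chi\eta_x)^{-1}$ with $|x|=1$, where $\chi$ is unitary and $\chi^2$ is ramified.
\item[Q:] the $\tau_x$ with $|x|=1$, where $\chi^2=1$, together with $\chi{\rm St}$ and $\chi\eta{\rm St}$. We give these last two the coordinates $x=\pm q^{1/2}$.
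\end{itemize}
A block of type Q has two components, and the others have one. Put $\delta(\tau,\tau')=\frac12a_0(\tau\otimes\tau')$. For a block $\s\ni\tau$ put $\rho_\s=\frac12a(\tau\otimes\tau)$, except that $\rho_\s=1$ in type Q. By \eqref{ay}, $\delta(\tau,\tau)$ equals $\rho_\s+\frac12$ in type R and $\rho_\s+1$ otherwise.

\begin{table}[ht]
\centering
\caption{Weights of components and constants of blocks}\label{tab}
\vspace{1ex}
\begin{tabular}{cccccc}
\toprule
&R&U&P&Q, Steinberg&Q, principal series\\
\midrule
$H_\nu(t)^{-1}$&$1-t$&$1-t^2$&$(1-t)^2$&$1-t$&$(1-t)(1-t^2)$\\
$m(\nu)$&$\rho_\s$&$\rho_\s$&$\rho_\s$&$1$&$0$\\
$\theta_\s$&$1$&$1+q^{-1}$&$1-q^{-1}$&\multicolumn{2}{c}{$1-q^{-2}$}\\
\bottomrule
\end{tabular}
\end{table}

Fix $y\geq0$, and let $\cB\subset\Omega$ be an equivalence class for the relation of being isomorphic on $W^u$ for all $u>y$. The pair $(y,\cB)$ is a \emph{ball} if $\frac12a_y(\tau\otimes\tau)$ is an integer for $\tau\in\cB$. This integer is its \emph{radius}. Let $\cT$ be the set of all balls and all components; we call these \emph{vertices}. For a ball $\nu=(y,\cB)$, any $\tau\in\cB$ and a symplectic parameter $\sigma$, define
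$$e(\nu)=a_y(\tau),\qquad m(\nu)=\tfrac12a_y(\tau\otimes\tau),\qquad r_\sigma(\nu)=\tfrac12a_y(\sigma\otimes\tau),\qquad H_\nu=1.$$
For a component $\nu\ni\tau$ define $e,m,r_\sigma$ in the same way with $a$ in place of $a_y$, and take $H_\nu$ from Table \ref{tab}.

\begin{lemma}\label{conductors}
Let $\sigma$ be symplectic of dimension $2g$, and let $\tau,\tau'\in\Omega$. Put $E(u)=\dim{\rm End}_{W^u}(\tau)$. Let $\mu_\tau(u)$ be the largest number of copies of $\tau|_{W^u}$ whose direct sum embeds in $\sigma|_{W^u}$; it is nondecreasing in $u$.

a) For $y'\leq y$ we have
$$a_y(\sigma\otimes\tau)-a_{y'}(\sigma\otimes\tau)=\int_{y'}^y\mu_\tau E\,du,\qquad a_y(\tau\otimes\tau)-a_{y'}(\tau\otimes\tau)=\int_{y'}^yE\,du.$$

b) Every vertex satisfies $r_\sigma(\nu)\geq g\,m(\nu)$; in particular $e(\nu)\geq m(\nu)$. Equality $r_\sigma(\nu)=g\,m(\nu)$ holds for a ball $(y,\cB)$ containing $\tau$ if $\mu_\tau(u)=g$ for all $u>y$.

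c) We have $\delta(\tau,\tau')=\frac12a_y(\tau\otimes\tau)$, where $y$ is the infimum of the $u$ with $\tau\cong\tau'$ on $W^u$. So $\tau$ lies in one ball of radius $m$ for each integer $m\geq\delta(\tau,\tau)$, namely $\{\tau':\delta(\tau,\tau')\leq m\}$.

d) For $k\geq2$ the set $\Omega_k$ is a ball of radius $k$. A ball has $e(\nu)\leq k$ if and only if it lies in $\Omega_k$ and has radius at most $k$.
\end{lemma}

\begin{proof}
a) By \eqref{ay} it suffices to show that $\dim{\rm Hom}_{W^u}(\tau,\sigma)=\mu_\tau(u)E(u)$. This is clear if $\tau|_{W^u}$ is irreducible. Otherwise $\tau|_{W^u}=\chi\oplus\chi^{-1}$. Since $\sigma$ is symplectic, $\chi$ and $\chi^{-1}$ have the same multiplicity in it, and this multiplicity is even if $\chi=\chi^{-1}$.

b) For a ball, a) gives $r_\sigma(\nu)-g\,m(\nu)=\frac12\int_y^\infty(g-\mu_\tau)E\,du$. If $\tau$ is trivial on $\SL(2,\C)$, combine the same identity at $y=0$ with $a(\sigma\otimes\tau)\geq a_0(\sigma\otimes\tau)-gE(0)$ and $a(\tau\otimes\tau)=a_0(\tau\otimes\tau)-E(0)$. If $\tau$ is a twist of St, the monodromy operator of $\sigma\otimes\tau$ has rank at least $2g$, so $a(\sigma\otimes\tau)\geq2g$. Finally $e=r_{1\oplus1}$.

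c) As their determinants are trivial, $\tau$ and $\tau'$ are either isomorphic or disjoint on each $W^u$. Hence $a_0(\tau\otimes\tau')=a_y(\tau\otimes\tau')=a_y(\tau\otimes\tau)$. The last expression is continuous, strictly increasing and unbounded in $y$.

d) We have $\delta(1\oplus1,\tau)=\max(2,a(\tau))$. For a ball, $2+2y\leq m(\nu)\leq e(\nu)=\max(2+2y,a(\tau))$, so $e(\nu)=\max(m(\nu),a(\tau))$.
\end{proof}

\subsection{Functional equations}

For $\Phi\in C_c^\infty(F^2)$ let $\widehat\Phi$ be the symplectic Fourier transform. Give $C_n$ and $\OF^\times$ volume $1$.

\begin{lemma}\label{FE}
Let $f(X,\kappa)$ be rational in $X$ and right $I_n$-invariant in $\kappa\in C_n$. Put
$$Z(X,\Phi)=\int_{C_n}f(X,\kappa)\int_{F^\times}\Phi((0,z)\kappa)|z|^{2s}\,d^\times z\,d\kappa,$$
and suppose that $Z(X^{-1},\widehat\Phi)=\gamma(X)Z(X,\Phi)$ for all $\Phi$, with $\gamma\neq0$. Let $\Phi_0=\one_{\p^n\times\OF}$, so that $Z(X,\Phi_0)=(1-X^2/q)^{-1}\int f\,d\kappa$. Then
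$$f(X,1)-X^{2n+2}\gamma(X)^{-1}f(X^{-1},1)=(1+q^{-1})(1-X^2)Z(X,\Phi_0).$$
\end{lemma}

\begin{proof}
Let $\Phi_1=\one_{\p^{n+1}\times\OF}$ and $Z_i=Z(X,\Phi_i)$. Replacing $\Phi$ by $\Phi(\varpi^{-1}\cdot)$ multiplies $Z$ by $X^2/q$. Since $\Phi_1-\Phi_0(\varpi^{-1}\cdot)=\one_{\p^{n+1}\times\OF^\times}$, we get
$$f(X,1)=(q+1)(Z_1-q^{-1}X^2Z_0).$$
Next, $\widehat\Phi_i=q^{-n-i}\Phi_i(\varpi^{n+i}\cdot)$, so $\gamma Z_i(X)=X^{2n+2i}Z_i(X^{-1})$. Therefore $X^{2n+2}\gamma^{-1}f(X^{-1},1)=(q+1)(Z_1-q^{-1}Z_0)$. Now subtract.
\end{proof}

We apply this with $\gamma=\gamma(X,\sigma\otimes\tau)$, where $\sigma$ is bounded and symplectic and $\tau\in\Omega$. Write $L(X)=L(X,\sigma\otimes\tau)=\prod_\alpha(1-\alpha X)^{-1}$, so that $|\alpha|\leq q^{-1/2}$. Then $\gamma$ is a constant times $X^{a(\sigma\otimes\tau)}L(X^{-1})/L(X)$. If $f$ is regular at $X=\pm1$ and $f(\pm1,1)\neq0$, the lemma forces $\gamma(\pm1)=1$. In that case
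\begin{equation}\label{gamma}
a(\sigma\otimes\tau)\in2\Z,\qquad \gamma^{-1}=X^{-a(\sigma\otimes\tau)}\frac{L(X)}{L(X^{-1})}=X^{-a_0(\sigma\otimes\tau)}\prod_\alpha\frac{X-\alpha}{1-\alpha X}.
\end{equation}

\section{Klingen vectors for nongeneric tempered representations}

The next lemma will also be needed for generic representations.

\begin{lemma}\label{injective}
Let $(\pi,V)$ be irreducible and tempered, and let $v\in V^{C_n}$. If every Whittaker functional vanishes on $\pi(\jmath(g))v$ for all $g\in\GL(2,F)$, then $v=0$.
\end{lemma}

\begin{proof}
Let $\zeta=\diag(\varpi,1,1,\varpi^{-1})$, which acts on $V$ as $\jmath(\varpi)$ does. Matrix coefficients of $\pi$ are bounded by multiples of Harish-Chandra's function $\Xi$ \cite{CHH}, and $\Xi(\zeta^i)\ll_\epsilon q^{-(2-\epsilon)|i|}$. So
$$B(w,w')=\int_F\langle\pi(x_{14}(b))w,w'\rangle\,db$$
converges absolutely. It defines a positive semidefinite Hermitian form on $V_{Z^J}$. This form is $U$-invariant, and $\jmath(g)$ multiplies it by $|\det g|$.

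The $P_3$-module $V_{Z^J}$ has finite length \cite[Theorem 2.5.3]{RS}. Let $M$ be the submodule generated by the image of $v$. By the hypothesis and exactness of twisted Jacquet functors, $M$ has no generic constituent. We claim that $B$ vanishes on $M$. If not, choose an irreducible submodule $M_0$ of the quotient of $M$ by the radical of $B|_M$. By the classification in \cite{BZ} there are two cases.

In the first case $U$ acts trivially on $M_0$, which is then a subquotient of $V_U$. By Casselman's criterion for temperedness, $\jmath(\varpi)$ acts by a scalar of absolute value at most $q^{-2}$. But $B$ forces this absolute value to be $q^{-1}$.

In the second case $M_0\cong C_c^\infty(F^2\setminus0)$. Here $U/Z^J$ acts by multiplication by the characters of $F^2$, and $\jmath(g)$ acts by $\chi(\det g)$ times right translation, for some character $\chi$. Invariance under $U$ and $\jmath(\SL(2,F))$ makes $B$ a multiple of the $L^2$ inner product, so $|\chi(\varpi)|=q^{-1}$. On the other hand, evaluation at $(0,1)$ is invariant under the unipotent radical of the Siegel parabolic. Hence $\chi(\varpi)$ is an eigenvalue of $\diag(\varpi,\varpi,1,1)$ on the unnormalized Siegel Jacquet module of $V$. Temperedness gives $|\chi(\varpi)|\leq q^{-3/2}$. This contradiction proves the claim.

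Put $\beta_i=\langle\pi(\zeta^i)v,v\rangle$. The Cartan decomposition of $\SL(2,F)$ with respect to $C_n$ shows that, for $j\geq0$, the number $B(\pi(\zeta^{-j})v,v)$ is a positive multiple of
$$S_j=q^j\beta_j+(1-q^{-1})\sum_{i>j}q^i\beta_i.$$
Thus $0=S_j-S_{j+1}=q^j(\beta_j-\beta_{j+1})$. As $\beta_j\to0$, we get $\langle v,v\rangle=\beta_0=0$.
\end{proof}

\begin{theorem}\label{nongeneric}
If $\pi$ is irreducible, tempered and nongeneric, then $\pi^{\Kl n}=0$ for all $n\geq0$. In particular this holds for every nongeneric supercuspidal.
\end{theorem}

\begin{proof}
The hypothesis of Lemma \ref{injective} is vacuous, and $C_n\subset K_n$.
\end{proof}

\section{Klingen vectors for generic tempered representations}

\subsection{The support condition on \texorpdfstring{$\GL(2)$}{GL(2)}}

Let $\cL=L^2(N\backslash\GL(2,F),\psi)$. Let $\cL^+$ be the subspace of functions supported on matrices whose bottom row lies in $\OF^2$. In this subsection we describe $\cL^+$ spectrally.

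By \cite{Ca}, the space of functions on ${\mathbb P}^1(\OF/\p^n)$ is a sum $u_0\oplus\dots\oplus u_n$ of inequivalent irreducible representations of $\GL(2,\OF)$, where $u_k$ is the part that is new at level $k$. Each $u_k$ has one $\Gamma_n$-fixed line. It occurs in $\tau\in\Omega$ once if $\tau\in\Omega_k$, and otherwise not at all. So $\cL^{\Gamma_n}=\cL_0\oplus\dots\oplus\cL_n$, where $\cL_k$ consists of the $\Gamma_k$-fixed vectors of type $u_k$. This decomposition is compatible with $\cL^+$.

For $\tau\in\Omega_k$ let $W_\tau$ span the $\Gamma_k$-fixed line of type $u_k$ in the $\psi^{-1}$-Whittaker model of $\tau$. If $k=0$ we take $W_\tau(1)=1$. For $k\geq1$ a normalization is chosen in the proof of Proposition \ref{PW}; it satisfies $W_{\tau\eta}=(-1)^k(\eta\circ\det)W_\tau$. For $\xi\in\cL_k$ put
$$\widehat\xi(\tau,X)=X^{-k}\int_{N\backslash\GL(2,F)}\xi(g)W_\tau(g)X^{\val(\det g)}\,dg.$$
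Apply the Whittaker--Plancherel theorem \cite{De} for ${\rm PGL}(2,F)$ to each value of $\val(\det g)$. It gives a measure $\omega_k$ with support $\Omega_k$ such that $\xi\mapsto\widehat\xi$ is an isometry from $\cL_k$ onto the functions in $L^2(\Omega_k\times S^1)$ that are invariant under $(\tau,X)\mapsto(\tau\eta,-X)$.

For $m\in\frac12\Z$, consider the $\xi\in\cL_k\cap\cL^+$ supported on $\val(\det g)=k-2m$. An element of $\cL_k$ vanishes on $F^\times\diag(\varpi^j,1)\GL(2,\OF)$ for $j<-k$. So these $\xi$ form a finite-dimensional space, which is zero if $m>k$. Write its transform as $\cF_k^mX^{-2m}$, where $\cF_k^m$ is a space of functions on $\Omega_k$. Then $\cL_k\cap\cL^+$ corresponds to the square-integrable elements of
$$\cR_k=\Bigl\{\sum_{m\leq k}Y_mX^{-2m}:Y_m\in\cF^m_k\Bigr\}.$$
Translation by the center shows that $\cF_k^{m+1}\subset\cF_k^m$, that is, $X^2\cR_k\subset\cR_k$.

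For a block $\s$ and $i\geq0$ define a space $\cP_i(\s)$ of functions on $\s$ as follows. In types R and U it consists of all $f$ with $f(\tau\eta)=(-1)^if(\tau)$. In type P it is the span of $x^i,x^{i-2},\dots,x^{-i}$. In type Q it is the part of this span that is invariant under $x\mapsto x^{-1}$. Let $\cO_\s$ be the ring of power series $\sum_{i\geq0}f_iX^i$ with $f_i\in\cP_i(\s)$. Functions on $\s$ are extended by zero.

\begin{lemma}\label{regular}
Suppose that \eqref{gamma} holds for all $\tau\in\s$. Then $X^{2j}\gamma(X,\sigma\otimes\tau)^{-1}\in\cO_\s$ for every integer $j\geq\frac12a_0(\sigma\otimes\tau)$.
\end{lemma}

\begin{proof}
The expression is a power series in $X$ and is invariant under $(\tau,X)\mapsto(\tau\eta,-X)$. This settles types R and U. For $\tau=\tau_x$ the $\alpha$ come in pairs $\beta x,\beta'x^{-1}$, with $\beta=\beta'$ in type Q, and each pair contributes an element of $\cO_\s$ to the product in \eqref{gamma}. By multiplicativity of $\gamma$-factors, the resulting formula stays valid at the Steinberg points $x=\pm q^{1/2}$.
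\end{proof}

\begin{proposition}\label{PW}
Statement \eqref{gamma} holds for all $\sigma,\tau\in\Omega$; in particular $\rho_\s\in\Z$. For $k\geq1$ and $m\leq k$,
$$\cF_k^m=\bigoplus_{\cB}\C\one_\cB\ \oplus\bigoplus_{\s:\ \rho_\s\geq m}\cP_{2\rho_\s-2m}(\s),$$
where $\cB$ runs over the balls of radius $m$ in $\Omega_k$, and $\s$ over blocks in $\Omega_k$. Moreover
\begin{equation}\label{volume}
\omega_k(\cB)=q^{m-k},\qquad\omega_k(\s)=\theta_\s^{-1}q^{\rho_\s-k}.
\end{equation}
The formula for $\cF_k^m$ also holds for $k=0$, if $\Omega_0$ is treated as a block of type Q with $\rho=0$ and with the Steinberg points removed.
\end{proposition}

\begin{proof}
The case $k=0$ follows from the formula for the spherical Whittaker function \cite{CS}. Let $k\geq1$.

For $c\in(\OF/\p^k)^\times$ define $f_c\in u_k$ by $f_c(1:d)=\psi(-c\varpi^{-k}d)$ and $f_c=0$ at the other points. These functions form an orthogonal basis, with equal norms, of the space of elements of $u_k$ supported on the points $(1:d)$. This space is stable under $\Gamma_1$. Embed $u_k$ in the Whittaker model of $\tau$, and let $W_{\tau,c}$ be the image of $f_c$. Let $W_\tau$ be the image of a $\Gamma_k$-fixed vector chosen once and for all. For $\tau,\tau'\in\Omega_k$ the function
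$$w=\sum_cW_{\tau,c}\overline{W_{\tau',c}}$$
is right $\Gamma_1$-invariant. Now $W_{\tau,c}(\diag(a,1))$ vanishes unless $a\in c\varpi^{-k}+\OF$, and there it equals a number $b_\tau$ independent of $a$ and $c$. Hence
$$f(X,\kappa)=\int_{F^\times}w(\diag(a,1)\kappa)|a|^{s-1}\,d^\times a$$
has $f(X,1)$ equal to a fixed positive multiple of $b_\tau\overline{b_{\tau'}}X^{-k}$. The integral converges for $|X|<q^{1/2}$.

For this $f$ and $n=0$, the function $Z(X,\Phi)$ of Lemma \ref{FE} is the Rankin--Selberg integral $\int w(g)\Phi((0,1)g)|\det g|^s\,dg$. It satisfies the functional equation with $\gamma=\gamma(X,\tau\otimes\tau')$ \cite{Ja}. By Schur orthogonality, in $Z(X,\Phi_0)$ we may replace $w$ by a fixed positive multiple of $W_\tau\overline{W_{\tau'}}$. For $\tau=\tau'$ we have $Z(X,\Phi_0)\neq0$, so $b_\tau\neq0$ by Lemma \ref{FE}. This proves \eqref{gamma}.

Define $\Delta_m(\tau,\tau')$ by letting $q^{k-m}\Delta_m(\tau,\tau')$ be the integral of $W_\tau\overline{W_{\tau'}}$ over the $g\in N\backslash\GL(2,F)$ with integral bottom row and $\val(\det g)=k-2m$. Then $q^{k-m}\Delta_m$ is the reproducing kernel of $\cF_k^m\subset L^2(\omega_k)$. In particular the functions $\Delta_m(\cdot,\tau')$ span $\cF_k^m$. Normalize the embeddings so that all $b_\tau$ equal one suitable positive constant. Lemma \ref{FE} then reads
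\begin{equation}\label{kernel}
\sum_m\Delta_m(\tau,\tau')X^{-2m}=\frac{X^{-2k}-X^2\gamma(X,\tau\otimes\tau')^{-1}}{1-X^2}.
\end{equation}

Let $m\leq k$. If $\tau$ and $\tau'$ lie in different blocks, then $\gamma=X^{2\delta(\tau,\tau')}$ with $\delta(\tau,\tau')\in\Z$. So $\Delta_m=1$ for integers $m\geq\delta(\tau,\tau')$, and $\Delta_m=0$ otherwise. Now let $\tau,\tau'$ lie in one block $\s$, and put $\rho=\rho_\s$. By Lemma \ref{regular}, $X^{2\rho+2}\gamma^{-1}\in\cO_\s$. So for $m>\rho$ we have $\Delta_m=1$ if $m\in\Z$ and $\Delta_m=0$ if not. For $i=2\rho-2m\geq0$ we have $\Delta_m(\cdot,\tau')\in\cP_i(\s)$. By Lemma \ref{conductors}c), it remains to show that these last functions span $\cP_i(\s)$, and to prove \eqref{volume}.

The numbers $q^{1/2}\alpha$ in \eqref{gamma} are as follows. In type R there is one, equal to $1$ if $\tau'=\tau$ and to $-1$ if not. In type U they are $1,-1$. In type P they are $(x/x')^{\pm1}$. In type Q they are $x^{\pm1}x'^{\pm1}$, and the formula for $\gamma$ extends to the Steinberg points. In each case \eqref{kernel} gives $\Delta_\rho=\theta_\s$ on $\s\times\s$. Together with $\Delta_m=1$ on $\cB\times\cB$, the reproducing property now gives \eqref{volume}.

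For the spanning statement we use induction on $i$ and the inclusion $\cF_k^{m+1}\subset\cF_k^m$. Type U needs nothing more, and in type R we have $\Delta_{\rho-1/2}=\alpha\neq0$. Let $i\geq1$. In type P, $\Delta_m$ is a function of $x/x'$ in which $(x/x')^{\pm i}$ both have coefficient $(1-q^{-1})q^{-i/2}$. In type Q the coefficient of $(xx')^i$ is $(1-q^{-1})q^{-1-i/2}$. These are nonzero, which completes the induction.
\end{proof}

\subsection{Reduction to \texorpdfstring{$\GL(2)$}{GL(2)}}

For the rest of this section $(\pi,V)$ is irreducible, tempered and generic, with parameter $\phi$. We write $\gamma=\gamma(X,\phi\otimes\tau)$ and $r=r_\phi$. For $k,h\geq0$ let $\cY_{k,h}$ be the space of square-integrable $Y\in\cR_k$ such that
\begin{equation}\label{symmetry}
Y(\tau,X)=-X^{2h+2}\gamma^{-1}\,Y(\tau,X^{-1})\qquad\text{on }\Omega_k\times S^1.
\end{equation}

\begin{proposition}\label{reduction}
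Statement \eqref{gamma} holds for $\sigma=\phi$ and all $\tau\in\Omega$, and
$$\pi^{\Kl n}\cong\bigoplus_{k=0}^n\cY_{k,n-k}.$$
\end{proposition}

\begin{proof}
Let $A'$ be the space of vectors fixed by $I_n\jmath(\Gamma_n)$, and $A$ the space of those fixed by $C_n\jmath(\Gamma_n)$. Let $\av:A'\to A$ be the average over $C_n$. For $w\in V$ with Whittaker function $W_w$, put $\xi_w(g)=|\det g|^{-1/2}W_w(\jmath(g))$. If $g$ has bottom row $(c,d)$, then
\begin{equation}\label{support}
\xi_{x_{12}(b)w}(g)=\psi(bd)\xi_w(g),\qquad\xi_{x_{13}(b)w}(g)=\psi(-bc)\xi_w(g).
\end{equation}
By temperedness and the asymptotics of Whittaker functions \cite{CS}, on $\diag(ab,b)\GL(2,\OF)$ the function $\xi_w$ is $O(|ab|^{1-\epsilon})$, and it vanishes if $|a|$ or $|b|$ is large. So $\xi_w\in\cL$, and
$$f(X,\kappa)=\int_{N\backslash\GL(2,F)}\xi_{\kappa w}(g)W_\tau(g)X^{\val(\det g)}\,dg$$
converges for $0<|X|<q^{1/2}$.

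Every compactly supported element of $\cL^{\Gamma_n}$ is $\xi_w$ for some $w\in A'$. Indeed, $\xi_w$ depends only on the image of $w$ in $V_{Z^J}$, and $V_{Z^J}$ contains the Gelfand--Graev representation of $P_3$ \cite[Theorem 2.5.3]{RS}. Moreover $V^{I_n}$ maps onto the $\jmath(\OF^\times)$-fixed vectors of $V_{Z^J}$, by Jacquet's lemma for the Iwahori subgroup of $\SL(2,F)$, which holds for all smooth representations \cite[Theorem 7.9]{BK}. It remains only to average over $\jmath(\Gamma_n)$.

For $w\in A'$ and the above $f$, the Iwasawa decomposition identifies $Z(X,\Phi)$ with Novodvorsky's integral for $\pi\times\tau$, which is the Rankin--Selberg integral for ${\rm SO}(5)\times\GL(2)$; see \cite{So1,Ch1}. It satisfies the functional equation of Lemma \ref{FE}. Its $\gamma$-factor is Shahidi's \cite{So2,Ka}, and so equals $\gamma(X,\phi\otimes\tau)$ \cite{GT}. Given $\tau$, we can take $n\geq a(\tau)$ and make $f(X,1)$ a nonzero monomial. This proves \eqref{gamma}.

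Define a unitary involution $\iota$ of $\cL^{\Gamma_n}$ by letting it act on transforms of elements of $\cL_k$ as $Y\mapsto X^{2(n-k)+2}\gamma^{-1}Y(\tau,X^{-1})$. Let $\cH$ be its $(-1)$-eigenspace. Then $\cH\cap\cL^+=\bigoplus_k\cY_{k,n-k}$. Regard $X^2$ as an operator on $\cL$, namely a central translation, and for $v\in A$ put
$$\Psi(v)=(1+q^{-1})\frac{1-X^2}{1-X^2/q}\,\xi_v.$$
Lemma \ref{FE} says that
\begin{equation}\label{Psi}
\Psi(\av\,w)=\xi_w-\iota\xi_w\qquad(w\in A').
\end{equation}
So $\Psi(A)$ is a dense subspace of $\cH$. The map $\Psi$ is injective by Lemma \ref{injective}, and it sends $V^{K_n}$ into $\cH\cap\cL^+$ by \eqref{support}. We must show that the image is all of $\cH\cap\cL^+$.

Let $A'_-=\{w\in A':\xi_w\perp\cL^+\}$. We claim that
\begin{equation}\label{split}
A=V^{K_n}+\av(A'_-).
\end{equation}
Let $V_0\subset V$ be finite-dimensional and $K_n$-stable, and let $v\in A\cap V_0$ be orthogonal to $\av(A'_-\cap V_0)$. It suffices to show that $v$ is fixed by $U^+$ and $U^-$. Fix one of these groups. Its center fixes $v$, so $v=\sum v_\chi$, where $v_\chi$ transforms by the character $\chi$ of $\p^n\times\OF$. For $\chi\neq1$ let $l\geq1$ be minimal such that $\chi$ is trivial on $\varpi^l(\p^n\times\OF)$. Call $\chi$ \emph{good} if it is nontrivial on $0\times\p^{l-1}$. The set of good characters is $I_n$-stable and meets every $C_n$-orbit of nontrivial characters.

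So $w=\sum_{\chi\text{ good}}v_\chi$ is $I_n$-fixed. Its average over $0\times\OF$ is zero, so $\xi_w\perp\cL^+$ by \eqref{support}. The average $w'$ of $w$ over $\jmath(\Gamma_n)$ therefore lies in $A'_-\cap V_0$, and
$$0=\langle v,\av\,w'\rangle=\langle v,w\rangle=\sum_{\chi\text{ good}}\|v_\chi\|^2.$$
As $v$ is $C_n$-fixed, $v_\chi=0$ for all $\chi\neq1$. This proves \eqref{split}.

Finally, let $Y\in\cH\cap\cL^+$ be orthogonal to the finite-dimensional space $\Psi(V^{K_n})$. For $w\in A'_-$, \eqref{Psi} gives $\langle Y,\Psi(\av\,w)\rangle=2\langle Y,\xi_w\rangle=0$. By \eqref{split}, $Y$ is orthogonal to $\Psi(A)$. Hence $Y=0$.
\end{proof}

\subsection{Counting solutions}

For $\tau\in\Omega$ put $r(\tau)=\frac12a(\phi\otimes\tau)$ and $r^*(\tau)=\frac12a_0(\phi\otimes\tau)$. The first is an integer by \eqref{gamma}. We use the functions $\mu_\tau$ of Lemma \ref{conductors} with $\sigma=\phi$.

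\begin{lemma}\label{trichotomy}
Let $\nu=(y,\cB)$ be a ball of radius $m$. Then one of the following holds; in particular $r(\nu)\in\Z$.

i) $r(\nu)=2m$.

ii) $r(\nu)=r(\tau)$ for some $\tau\in\cB$.

iii) $\cB$ is a block of type P with $\rho_\cB=m-1$, on which $\deg L(X,\phi\otimes\tau)^{-1}=2$ and $r(\tau)=r(\nu)-1$.
\end{lemma}

\begin{proof}
Suppose first that $\cB$ contains $\tau_1,\tau_2$ in different blocks with $\delta(\tau_1,\tau_2)=m$. They are disjoint on $W^u$ for all $u$ in $J=\{0\}\cup[0,y)$. If some $\mu_{\tau_i}$ vanishes on $J$, then $r(\tau_i)=r^*(\tau_i)=r(\nu)$, which is ii). Otherwise $\phi\cong\tau_1\oplus\tau_2$ on $W^u$ for some $u\in J$. Then $\mu_{\tau_1}=2$ above $y$, which gives i).

If there is no such pair, then $\cB$ is either also a ball of radius $m-1$, or a single block with $\rho_\cB=m-1$. By \eqref{volume} the first case is impossible, and in the second $\theta_\cB=1/q$. So $q=2$, the type is P, and $y=0$. We get ii), iii) or i) according as $\mu_\tau(0)$ is $0$, $1$ or $2$.
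\end{proof}

Fix $k,h\geq0$. Let $\cG^m\subset\cF_k^m$ be the span of the following functions from Proposition \ref{PW}: the $\one_\cB$ for balls $\nu$ with $r(\nu)\leq h+2m$, and the elements of the spaces $\cP_{2\rho_\s-2m}(\s)$ that are supported on $\{\tau:r(\tau)\leq h+2m\}$.

\begin{proposition}\label{leading}
The space $\cG^m$ is the set of coefficients $Y_m$ of those $Y\in\cY_{k,h}$ that have $Y_{m'}=0$ for all $m'>m$. Hence $\dim\cY_{k,h}=\sum_m\dim\cG^m$.
\end{proposition}

\begin{proof}
Let $Y$ be such a solution, and put $L=L(X,\phi\otimes\tau)$. By \eqref{gamma} and \eqref{symmetry}, for almost every $\tau$ the series $g=Y/L$ satisfies $g(X)=-X^{2h+2-2r(\tau)}g(X^{-1})$. So $g$ is a Laurent polynomial with exponents between $-2m$ and $2h+2-2r(\tau)+2m$. If $Y_m(\tau)\neq0$, the second number must exceed the first, that is, $r(\tau)\leq h+2m$. By continuity this holds for every $\tau$ with $Y_m(\tau)\neq0$.

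Suppose that $Y_m\neq0$ on a ball $\nu$ of radius $m$, and that $r(\nu)>h+2m$. Then we are in case iii) of Lemma \ref{trichotomy}, with $r(\tau)=h+2m$. So $Y=Y_mL\cdot(X^{-2m}-X^{2-2m})$ on $\cB$. The coefficient of $X$ in $L$ is $\beta x+\beta'x^{-1}$ with $\beta\beta'\neq0$, so $Y_{m-1/2}$ does not vanish on $\cB$. This contradicts Proposition \ref{PW}, since $m-\frac12>\rho_\cB$ is not an integer. Thus $Y_m\in\cG^m$.

Conversely, we construct a solution for each of the functions that span $\cG^m$.

\emph{Blocks.} Let $0\neq f\in\cP_{2\rho_\s-2m}(\s)\cap\cG^m$. Suppose we have an integer $r'\leq h+2m$ and a rational function $L'\in\cO_\s$ with constant term $1$ such that, wherever $f\neq0$,
$$\gamma=X^{2r'}L'(X^{-1})/L'(X),$$
and $L'$ is uniformly bounded there for $|X|\leq1$. Then
$$Y=fL'\cdot(X^{-2m}-X^{2h+2+2m-2r'})$$
is bounded, lies in $X^{-2\rho_\s}\cO_\s\subset\cR_k$, satisfies \eqref{symmetry}, and has leading coefficient $f$.

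Unless $\s$ has type Q and $f$ is nonzero at the Steinberg points, we can take $L'=L$ and $r'=r(\tau)$, computed in type Q on the principal series. In the remaining case, the unramified summands of $\phi\otimes\chi$ on which $\SL(2,\C)$ acts trivially form a symplectic parameter, say of dimension $2l$. Its inverse $L$-factor has the form $\prod_{j=1}^l(1-c_jX+X^2)$. The Clebsch--Gordan formula gives
\begin{equation}\label{St}
r(\chi{\rm St})=a(\phi\otimes\chi)+l=r(\tau_x)+l.
\end{equation}
Take $r'=r(\chi{\rm St})$ and
$$L'=L(xX,\phi\otimes\chi)\,L(x^{-1}X,\phi\otimes\chi)\prod_{j=1}^l\Bigl(1-c_j\frac{x+x^{-1}}{q^{1/2}+q^{-1/2}}X+X^2\Bigr).$$
The added factors are palindromic, so the formula for $\gamma$ holds. The first two factors have poles in $|X|\leq1$ only when $x=\pm q^{1/2}$, and the added factors cancel these poles.

\emph{Balls.} Let $\nu=(y,\cB)$ have radius $m$ and $r(\nu)\leq h+2m$. The bounded function
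$$Y=\one_\cB\cdot(X^{-2m}-X^{2h+2+2m}\gamma^{-1})$$
satisfies \eqref{symmetry}. Since $X^2\cR_k\subset\cR_k$, it suffices to show that $Y'=\one_\cB X^{2r(\nu)+2-2m}\gamma^{-1}$ lies in $\cR_k$ and has order greater than $-2m$ in $X$. By \eqref{gamma} its order at $\tau\in\cB$ is $-2m_\tau$, where
$$m_\tau=m-1-\bigl(r(\nu)-r^*(\tau)\bigr)\leq m-1.$$
Let $\s$ be the block of $\tau$. If $m_\tau\leq\rho_\s$, then $\one_\s Y'\in X^{-2\rho_\s}\cO_\s\subset\cR_k$ by Lemma \ref{regular}.

Suppose that $m_\tau>\rho_\s$. If $\mu_\tau(0)\geq1$, then Lemma \ref{conductors}a) gives $r(\nu)-r^*(\tau)\geq m-\delta(\tau,\tau)$, and so $m_\tau\leq\delta(\tau,\tau)-1\leq\rho_\s$. Hence $\mu_\tau(0)=0$. It follows that $r^*(\tau)=r(\tau)$, so $m_\tau$ is an integer, and $\tau$ lies in a ball $\nu'=(y',\cB')$ of radius $m_\tau$. If $\mu_\tau(u)\geq1$ for all $u>y'$, the same lemma gives $r(\nu)-r^*(\tau)\geq m-m_\tau$, which is false. So $\mu_\tau(u)=0$ for some $u>y'$. Then $\mu_{\tau'}$ vanishes on $[0,u]$ for every $\tau'\in\cB'$. Therefore $L=1$ and $r^*=r(\nu')$ throughout $\cB'$, and $\one_{\cB'}Y'=\one_{\cB'}X^{-2m_\tau}\in\cR_k$.

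The function $m_\tau$ is constant on each of these blocks $\s$ and balls $\cB'$, so they form a finite partition of $\cB$. Hence $Y'\in\cR_k$.
\end{proof}

For any four-dimensional symplectic parameter $\phi$ define
\begin{equation}\label{D}
D_\phi(t)=\frac1{(1-t)^2}\sum_{\nu\in\cT}H_\nu(t)\,t^{e(\nu)+r_\phi(\nu)-2m(\nu)}.
\end{equation}
This depends only on the restriction of $\phi$ to $W^0\times\SL(2,\C)$. By Lemma \ref{conductors} the exponent is at least $e(\nu)$, and only finitely many vertices have a given $e(\nu)$. So each coefficient is a finite sum.

\begin{proposition}\label{tempered}
For generic tempered $\pi$ we have $\sum_n\dim\pi^{\Kl n}\,t^n=D_\phi(t)$.
\end{proposition}

\begin{proof}
Write $H_\nu=\sum_iH_{\nu,i}t^i$. In types R, U and P we have $\dim\cP_i(\s)=H_{\s,i}$. In type Q, the functions in $\cP_i(\s)$ that vanish at the Steinberg points form a hyperplane, of dimension $\lfloor i/2\rfloor$. Assign this hyperplane to the principal series component, and the quotient to the Steinberg component.

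With this convention, Proposition \ref{PW} and Lemma \ref{conductors}d) say the following, also for $k=0$: each vertex with $e(\nu)\leq k$ contributes $H_{\nu,i}$ to $\dim\cF_k^{m(\nu)-i/2}$. It contributes the same amount to $\dim\cG^{m(\nu)-i/2}$ if $h\geq r(\nu)-2m(\nu)+i$, and nothing otherwise. In type Q this uses $r(\chi{\rm St})\geq r(\tau_x)$, which follows from \eqref{St}. The lower bound on $h$ is nonnegative by Lemma \ref{conductors}b). Summing $t^{k+h}$ over these $k$ and $h$, and using Propositions \ref{reduction} and \ref{leading}, we obtain \eqref{D}.
\end{proof}

\section{Main result}

We use the labels of \cite[Table A.1]{RS} for nonsupercuspidal representations. Given such a $\pi$, let $D_{\rm a},D_{\rm b},D_{\rm c}$ denote the series \eqref{D} for the parameters of the representations with labels a, b, c that have the same cuspidal support as $\pi$.

\begin{theorem}\label{main}
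Let $F$ be any finite extension of $\Q_p$. Let $\pi$ be an irreducible smooth representation of $\GSp(4,F)$ with trivial central character and parameter $\phi$. Then
$$\sum_{n\geq0}\dim\pi^{\Kl n}\,t^n=\begin{cases}
D_\phi&\text{if $\pi$ is generic},\\
0&\text{if $\pi$ is tempered and nongeneric},\\
D_\phi-D_{\rm a}&\text{for IIb, IIIb, IVb, IVc, Vb, Vc, VIc, IXb, XIb},\\
D_\phi-D_{\rm b}-D_{\rm c}+D_{\rm a}&\text{for IVd, Vd},\\
D_\phi-D_{\rm c}&\text{for VId}.
\end{cases}$$
These cases exhaust all $\pi$; the second consists of VIb, VIIIb and the nongeneric supercuspidals.
\end{theorem}

\begin{proof}
For tempered $\pi$ this is Theorem \ref{nongeneric} and Proposition \ref{tempered}. Otherwise $\pi$ is the Langlands quotient of a standard module $M(\pi)$. This is induced from an unramified twist of a tempered representation $\sigma$ of a proper Levi subgroup of ${\rm PGSp}(4,F)$, and $\sigma$ is necessarily generic. The representation induced from $\sigma$ itself has the same restriction to $\GSp(4,\OF)$ as $M(\pi)$. It is a sum of irreducible tempered representations, exactly one of which is generic, and their parameter agrees with $\phi$ on $W^0\times\SL(2,\C)$. So the generating series of $M(\pi)$ is $D_\phi$.

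It remains to use the composition series in \cite[\S2.2]{RS}. If $\pi$ is generic, then $M(\pi)=\pi$. In the third case of the theorem, the constituents of $M(\pi)$ are $\pi$ and the representation labeled a. In the last two cases they are the four representations labeled a, b, c, d. Taking $\Kl n$-invariants is exact, and VIb has none, so the formulas follow.
\end{proof}

We now evaluate $D_\phi$. Let $\varphi_c=|(\OF/\p^c)^\times|$, with $\varphi_0=1$ and $\varphi_{-1}=0$, and put
$$T_k=\sum_{e(\nu)=k}H_\nu\,t^{k-2m(\nu)},\qquad\Lambda=\frac{(1+t^2)(1+t+t^2)^2}{1-qt^4}.$$

\begin{lemma}\label{T}
For $f\geq0$ we have
$$T_{2f}=\sum_{c=0}^{f-1}\varphi_ct^{2c-2f}+\frac{\varphi_f-\varphi_{f-1}t}{(1-t)(1-t^2)},\qquad T_{2f+1}=\sum_{c=0}^{f-1}\varphi_ct^{2c-2f-1}+\frac{\varphi_f}{t(1-t)}.$$
If $\lambda$ is the largest slope of $\phi$, then $D_\phi$ is the rational function given by the finite sum
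\begin{equation}\label{finite}
(1-t)^2D_\phi=\Lambda+\sum_{e(\nu)\leq2+2\lambda}H_\nu\,t^{e(\nu)-2m(\nu)}\bigl(t^{r(\nu)}-t^{2e(\nu)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The functions in $\cL_k$ supported on a given set $Nz\,\diag(\varpi^j,1)\GL(2,\OF)$, with $z\in F^\times$, form a space whose dimension is the multiplicity of the character $b\mapsto\psi(\varpi^jb)$ of $N(\OF)$ in $u_k$. For $0\leq i\leq k$, the points of ${\mathbb P}^1(\OF/\p^k)$ whose first coordinate has valuation $i$ form $\varphi_{\min(i,k-i)}$ orbits under $N(\OF)$, with stabilizers $N(\p^{\max(k-2i,0)})$. Subtract the same count at level $k-1$. The multiplicity is then $\varphi_c$ if $j=2c-k$ with $0\leq c<k/2$, it is $\varphi_{\lfloor k/2\rfloor}$ if $j\geq0$, and it is $0$ otherwise. Hence
$$\Sigma_k:=\sum_m\dim\cF_k^m\,t^{k-2m}=\frac1{1-t^2}\Bigl(\sum_{0\leq c<k/2}\varphi_ct^{2c-k}+\frac{\varphi_{\lfloor k/2\rfloor}}{1-t}\Bigr).$$
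By the proof of Proposition \ref{tempered}, $T_k=\Sigma_k-t\Sigma_{k-1}$. This gives the formulas for $T_k$. Using $\sum_c\varphi_ct^{4c}=(1-t^4)/(1-qt^4)$, it also gives $\sum_kT_kt^{2k}=(1-t^3)\sum_k\Sigma_kt^{2k}=\Lambda$.

Each $\tau\in\Omega$ has a single slope $\lambda_\tau\in\frac12\Z$. If $e(\nu)>2+2\lambda$, then $\max(y,\lambda_\tau)>\lambda$, where $y=0$ for a component. So $r(\nu)=2e(\nu)$, and \eqref{finite} follows.
\end{proof}

Let $o_0$ and $o_1$ be the unique vertices with $e=0$ and $e=1$. For $k\geq2$ let $o_k$ be the ball $\Omega_k$ of radius $k$, so that $r(o_k)=a_{k/2-1}(\phi)$.

\begin{corollary}
a) As $n\to\infty$, $\dim\pi^{\Kl n}\asymp q^{n/4}$ if $\pi$ is generic, and $\dim\pi^{\Kl n}=O(n^3)$ if not.

b) If $\pi$ is generic and $\phi$ is nontrivial on $W^0$, then $\pi^{\Kl n}\neq0$ if and only if $n\geq2+2\lambda$.
\end{corollary}

\begin{proof}
a) By \eqref{finite}, the poles of $D_\phi-\Lambda/(1-t)^2$ lie at $t=\pm1$ and have order at most $4$. In the nongeneric cases of Theorem \ref{main} the terms $\Lambda$ cancel.

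b) We need the least exponent in \eqref{D}. For $k=\lceil2+2\lambda\rceil$ the vertex $o_k$ has exponent $k$. Every exponent is at least $e(\nu)$, so suppose that $e(\nu)<2+2\lambda$. Write $\phi=\phi_1\oplus\phi_2$, where $\phi_1\neq0$ is the part of slope $\lambda$ without $W^0$-invariants. Both summands are symplectic, and $r_{\phi_1}(\nu)=(1+\lambda)\dim\phi_1$. Lemma \ref{conductors}b) gives $r(\nu)\geq2+2\lambda+m(\nu)$ and $e(\nu)\geq m(\nu)$. So the exponent is again at least $2+2\lambda$.
\end{proof}

\begin{corollary}\label{examples}
Let $p$ be arbitrary, and put $a=a(\phi)$.

a) If $\phi$ is trivial on $W^0$, then $(1-t)^2D_\phi=\Lambda-(1-t^a)T_0-\epsilon t$, where $\epsilon=1$ if $a=3$ and $\epsilon=0$ otherwise.

b) If $\phi$ is an irreducible representation of $W_F$, and $a$ is odd or $a=4$, then
$$(1-t)^2D_\phi=\Lambda+\sum_{2k<a}(t^a-t^{2k})T_k.$$

c) If $\phi=\tau_1\oplus\tau_2$ with distinct supercuspidal $\tau_i\in\Omega_2$, then $(1-t)^2D_\phi$ is the expression in b) for $a=4$, plus $2t^3/(1+t)$.
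\end{corollary}

\begin{proof}
In a) we have $r=2e$ except possibly at $o_0$ and $o_1$. Here $r(o_0)=a$, and $r(o_1)=2+\epsilon$ by \eqref{St}. In b), $\phi\otimes\tau$ has no $W^0$-invariants for any $\tau\in\Omega$, and the slope $a/4-1$ of $\phi$ is either $0$ or different from every $\lambda_\tau$. So $r=\max(a,2e)$ at every vertex. In c) the only change is that $r=3$ at the two components $\{\tau_i\}$, which have type U, $e=2$ and $m=1$.
\end{proof}

\begin{remark}
For $a=4$, part b) gives the dimensions $1$, $4$, $q+9$, $4q+14$, $11q+18$ for $n=2,\dots,6$, and part c) adds $2\lfloor(n-1)/2\rfloor$. These are the two cases of the main theorem of \cite{Co}, obtained there by enumerating double cosets. Part a) and Theorem \ref{main} cover all Iwahori-spherical representations. For the trivial representation they give $1/(1-t)$, as they must.
\end{remark}

For odd $p$ the enumeration of vertices can be carried out for every $\phi$. Define the parent $\nu^+$ of a ball of radius $m$ to be the ball of radius $m+1$ containing it. The parent of a component is the ball of least radius containing it. This makes $\cT$ a tree.

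\begin{corollary}
Let $p$ be odd. Then
$$(1-t)^2D_\phi=\Lambda+\sum_{k\leq2+2\lambda}\bigl(t^{r(o_k)}-t^{2k}\bigr)T_k+\sum_{\nu\notin\{o_0,o_1,\dots\}}t^{e(\nu)-2m(\nu)}\bigl(t^{r(\nu)}-t^{r(\nu^+)}\bigr)S_\nu,$$
where $S_\nu=H_\nu$ for a component. For a ball $\nu$ in the last sum, all blocks in $\nu$ have the same type R, U or P. If $H$ and $\theta$ are the entries of Table \ref{tab} for this type, then
$$S_\nu=\frac{1-(qt^2)^l}{1-qt^2}+\theta\,(qt^2)^lH,\qquad l=m(\nu)-\lceil e(\nu)/2\rceil.$$
The term of $\nu$ vanishes unless some $\tau\in\nu$ embeds in $\phi$ on $W^u$ for $u=0$ or for some $u<y$, where $\nu^+=(y,\cB)$.
\end{corollary}

\begin{proof}
A vertex $\nu'$ with $e(\nu')=k\geq2$ is joined to $o_k$ by a chain of parents, all with $e=k$. Write $t^{r(\nu')}-t^{r(o_k)}$ as a telescoping sum along this chain. This gives the formula, with $S_\nu=\sum H_{\nu'}t^{2m(\nu)-2m(\nu')}$ summed over $\nu$ and its descendants. The last assertion follows from Lemma \ref{conductors}a) and \eqref{ay}.

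Let $\nu=(y',\cB')$ be a ball other than an $o_k$. For $u$ slightly larger than $y'$ its members have a common nontrivial restriction to $W^u$. As $p$ is odd, this is $\chi\oplus\chi^{-1}$ with $\chi\neq\chi^{-1}$. The stabilizer of $\chi$ in $W_F$ corresponds to a trivial, an unramified quadratic or a ramified quadratic extension, and all blocks in $\nu$ accordingly have type P, U or R. Also $a_0(\tau\otimes\tau)=4+2\lambda_\tau=e(\nu)+2$, so all of them have $\rho_\s=\lceil e(\nu)/2\rceil$. By \eqref{volume}, $\nu$ contains $q^i$ balls of radius $m(\nu)-i$ for $0\leq i<l$, and $\theta q^l$ blocks. This gives $S_\nu$.
\end{proof}

\end{document}
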